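\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\E{\mathbb E}\def\P{\mathbb P}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\HH{\mathcal H}\def\BB{\mathcal B}\def\WW{\mathcal W}
\def\bt{\mathbf t}\def\bnu{{\boldsymbol\nu}}\def\bmu{{\boldsymbol\mu}}
\def\one{\mathbf 1}

\title{A Short Proof of the Minimax Rates in\\ Functional ANOVA Models With Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minimax rates of Dai and Chien for functional ANOVA models in which a function and some of its first-order partial derivatives are observed with noise at random design points. The stochastic error of the regularized estimator is bounded one linear functional at a time, using only second moments. The bias is bounded by duality, and the lower bound comes from a single hypercube. The proof covers nonperiodic functions and every smoothness $m>3/2$. We also show that the same rates hold on sufficiently fine regular lattices, but not on all of them.
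\end{abstract}

\section{Introduction}

A gradient is often measured together with the function it belongs to. Factor demands are the derivatives of a cost function, and simulation codes can return sensitivities along with their output \cite{HY,Dai}. It is natural to ask how much these additional data help in estimating the function.

Write $\partial_0f=f$ and $\partial_jf=\partial f/\partial t_j$ for a function $f$ on $[0,1]^d$. For a fixed $0\le p\le d$, we observe
\begin{equation}\label{model}
y_{ij}=\partial_jf_0(\bt_{ij})+\epsilon_{ij},\qquad 1\le i\le n,\quad 0\le j\le p.
\end{equation}
The function $f_0$ follows a smoothing spline ANOVA model \cite{Wahba,Lin} with interactions of order at most $r$, where $1\le r\le d$. To define the model, let $\HH_1$ be the reproducing kernel Hilbert space on $[0,1]$ of a Mercer kernel
\begin{equation}\label{kernel}
K(t,t')=\sum_{\nu\ge1}\gamma_\nu\psi_\nu(t)\psi_\nu(t'),\qquad \psi_1\equiv1,\quad \gamma_1=1,\quad \gamma_\nu\asymp\nu^{-2m},\quad m>3/2.
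\end{equation}
The $\psi_\nu$ are orthonormal in $L_2$, and we assume that $K$ has continuous first derivatives and a continuous mixed derivative $\partial^2K/\partial t\partial t'$. Let $V$ be the set of $\bnu\in\N^d=\{1,2,\dots\}^d$ with at most $r$ entries different from $1$. For any univariate system $(\psi_\nu)$, write $\psi_\bnu(\bt)=\prod_k\psi_{\nu_k}(t_k)$. The model space $\HH$ is the closed span of $\{\psi_\bnu:\bnu\in V\}$ in $\HH_1^{\otimes d}$. Its inner product, norm and unit ball are $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\BB$, and the Lebesgue $L_2$ norm is $\|\cdot\|_2$. By the reproducing property, functions in $\HH$ are $C^1$ and $\sup_\bt|\partial_jf(\bt)|\lesssim\|f\|$. Implied constants never depend on $n$, on the tuning parameter, on $f_0\in\BB$ or on running indices.

\subsection{Random designs}

Put $q=\min(d-p,r)$. The main theorem of Dai and Chien \cite[Theorems 3.1 and 3.2]{DC} says that the minimax rate for $\|\tilde f-f_0\|_2^2$ under a random design is
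\begin{equation}\label{rate}
R_n=\begin{cases}
[n(\log n)^{1-q}]^{-2m/(2m+1)}, & p<d,\\
n^{-1}(\log n)^{r-1}, & p=d,\ r\le2,\\
n^{-2mr/[(2m+1)r-2]}, & p=d,\ r\ge3,
\end{cases}
\end{equation}
and that regularized least squares attains it. The case $p=0$ is due to Lin \cite{Lin}. Hall and Yatchew \cite{HY} had earlier found faster rates from derivative data in models without tensor product structure. Dai \cite{Dai} later gave a version of \eqref{rate} with dependent errors and a random feature estimator.

The difficulty is that three quadratic forms are involved: the fitting criterion, the penalty and the $L_2$ loss. The proof in \cite{DC} passes to a periodic, uniform setting in which all three are diagonal, and linearizes the estimator as in \cite{CO,Lin}. It controls the remainder in a scale of intermediate norms, by a product inequality for tensor Sobolev spaces, and evaluates the resulting sums through a series of multiple integrals. The lower bounds in \cite{DC,Dai} use Fano's lemma.

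Our proof rests on one observation. Once the tuning parameter is at least of order $1/n$, the estimation error has bounded mean square along every unit vector of $\HH$, even though its $\HH$-norm may diverge. The linearization remainder of any one linear functional is then no larger in order than its leading term. So we can sum over any orthonormal basis of $L_2$, and we choose one by Gram--Schmidt. No simultaneous diagonalization, intermediate norm or exponential inequality is needed.

The closest argument we know is the elementary analysis of ridge regression by Mourtada and Rosasco \cite{MR}, which works in the same range of the tuning parameter. It uses exchangeability and operator convexity, and it bounds the error in the norm of the fitting criterion. In model \eqref{model} that norm includes the derivatives and does not give \eqref{rate}. Linear functionals of kernel ridge estimators are studied in \cite{TZ}, and second-moment bounds in Hilbert space are a standard tool for such estimators; see \cite{SZ}. The other devices we borrow are Assouad's method \cite{Tsy}, the Aubin--Nitsche duality argument from finite element theory \cite{Cia}, and Rankin's trick of bounding a sum by a Dirichlet series.

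\subsection{Deterministic designs}

The rate \eqref{rate} is also asserted for regular lattices in \cite[Theorems 2.1 and 2.2]{DC}. We prove the lower bound for every lattice and the upper bound for sufficiently fine ones. Some restriction is necessary, since aliasing makes the upper bound false whenever $d>2m+1$.

Sections \ref{sec:random} and \ref{sec:lattice} state the results for random designs and for lattices. Section \ref{sec:proofs} contains the whole proof of the main theorem and does not use the appendix. The appendix treats lattices, two counterexamples and very small tuning parameters.

\section{Minimax risks with random designs}\label{sec:random}

Assume that the rows $(\bt_{i0},\dots,\bt_{ip})$ are i.i.d.\ over $i$, and that $\bt_{ij}$ has a density $\rho_j$ bounded away from zero and infinity. Let $T$ denote the design. Of the errors we ask only that
\begin{equation}\label{noise}
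\E\Big[\Big(\sum_{i,j}c_{ij}\epsilon_{ij}\Big)^2\,\Big|\,T\Big]\lesssim\sum_{i,j}c_{ij}^2\qquad\text{for all real }c_{ij}.
\end{equation}
This holds for the independent centered errors of \cite{DC}, and also for errors with short-range dependence.

When $p=d$ we need a link between $\HH_1$ and differentiation. Let $\chi_1\equiv1,\chi_2,\dots$ be the cosine basis $1,\sqrt2\cos\pi t,\sqrt2\cos2\pi t,\dots$ of $L_2[0,1]$. If $f(0)=f(1)$ for all $f\in\HH_1$, it may instead be the trigonometric basis, ordered by frequency. The link is
\begin{equation}\tag{S}\label{S}
\Big\|\sum_\nu c_\nu\chi_\nu\Big\|_{\HH_1}^2\lesssim\sum_\nu\nu^{2m}c_\nu^2\qquad\text{for all finite sums}.
\end{equation}
Both the Sobolev space $\WW_2^m[0,1]$ and its periodic version satisfy \eqref{S}. We begin with the lower bound.

\begin{theorem}\label{thm:lower}
Let the errors be independent $N(0,\sigma_j^2)$ with $\sigma_j>0$, independent of $T$. If $p=d$, assume \eqref{S}. Then there is $c>0$ such that, for all large $n$,
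\[
\inf_{\tilde f}\sup_{f_0\in\BB}\P\big\{\|\tilde f-f_0\|_2^2\ge cR_n\big\}\ge1/8.
\]
\end{theorem}

Next consider the regularized estimator
\begin{equation}\label{est}
\widehat f=\mathop{\arg\min}_{f\in\HH}\Big\{\frac1n\sum_{i=1}^n\sum_{j=0}^pw_j(\bt_{ij})\big[y_{ij}-\partial_jf(\bt_{ij})\big]^2+\lambda J(f)\Big\}.
\end{equation}
The weight functions $w_j$ are bounded away from zero and infinity. The penalty is $J(f)=\langle f,Pf\rangle$, where $P$ is bounded and positive semidefinite and $\|f\|^2\lesssim\|f\|_2^2+J(f)$. This allows $J(f)=\|f\|^2$ as well as the usual spline penalties with a finite-dimensional null space.

\begin{theorem}\label{thm:upper}
The estimator \eqref{est} satisfies
\begin{equation}\label{upper}
\lim_{D\to\infty}\limsup_{n\to\infty}\sup_{f_0\in\BB}\P\big\{\|\widehat f-f_0\|_2^2>DR_n\big\}=0
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] Either $p<d$ or $r\le2$, and $\lambda\asymp R_n$.
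\item[(b)] $p=d$, $mr\ge2$, condition \eqref{S} holds, and each product $w_j\rho_j$ is constant. The tuning parameter satisfies $\lambda\asymp R_n^{1-1/(mr)}$ if $r\ge3$, and $n^{-1}\lesssim\lambda\lesssim R_n^{1-1/(mr)}$ if $r\le2$.
\end{itemize}
If $J(f)=\|f\|^2$, then also $\sup_{f_0\in\BB}\E\|\widehat f-f_0\|_2^2\lesssim R_n$.
\end{theorem}

Together the two theorems give the minimax rate \eqref{rate} for all $d$, $p$, $r$ and all $m>3/2$. We compare them with the statements in \cite{DC}, where the supremum over $\HH$ has to be read as a supremum over a ball.

First, the upper bound in \cite{DC} assumes $m>2$ and known densities. Case (a) needs neither. Case (b) uses the densities only through the choice $w_j\propto1/\rho_j$.

Second, the estimator in \cite{DC} has constant weights $w_j=1/[(p+1)\sigma_j^2]$. We cover it as it stands when $p<d$, and when $p=d$ and the design is uniform. For other designs the proof in \cite{DC} first transforms the data by means of the known densities, and our weights replace that step. Some such step is needed, by Proposition \ref{prop:counter}(ii) below.

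Third, condition \eqref{S} does not appear in the statements of \cite{DC}, but both proofs there are carried out for periodic kernels that satisfy it. Proposition \ref{prop:counter}(i) shows that the lower bound is false without it. The rate $R_n$ is \emph{attainable} for every kernel \eqref{kernel}: apply \eqref{est} with the kernel $K(t,t')+\sum_{\nu\ge2}\nu^{-2m}\chi_\nu(t)\chi_\nu(t')$, built from the cosines. This kernel satisfies \eqref{S}, has a larger unit ball, and has the same eigenvalue decay by Weyl's inequalities.

Fourth, the values of $\lambda$ prescribed in \cite{DC} are those of (a) for $p<d$ and lie in the ranges of (b) for $p=d$. The one exception is $p=d$, $r=1$, where \cite{DC} states no lower limit on $\lambda$, although its proof requires $n\lambda^{5/(2m)}\to\infty$. Section \ref{app:small} covers the part of that range below $1/n$.

\begin{proposition}\label{prop:counter}
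\textup{(i)} For $p=d=r=3$ and $m>5/2$, there is a kernel \eqref{kernel} whose minimax risk is $O(1/n)=o(R_n)$.

\textup{(ii)} For $p=d=r=1$, $m\ge2$ and the periodic Sobolev space, there is a step density $\rho_1$ for which \eqref{upper} fails with constant weights and $\lambda=n^{-(m-1)/m}$.
\end{proposition}

\section{Minimax risks with regular lattices}\label{sec:lattice}

Now let each of the $p+1$ samples be taken on the lattice $\{(i_1/\ell_1,\dots,i_d/\ell_d):1\le i_k\le\ell_k\}$, where $n=\ell_1\cdots\ell_d$, and put $\ell=\min_k\ell_k$. As in \cite{DC}, let $(\psi_\nu)$ be the trigonometric basis.

\begin{theorem}\label{thm:lattice}
\textup{(i)} With the errors of Theorem \ref{thm:lower}, $\inf_{\tilde f}\sup_{f_0\in\BB}\E\|\tilde f-f_0\|_2^2\gtrsim R_n+\ell^{-2m}$.

\textup{(ii)} Take constant weights and $\lambda$ as in Theorem \ref{thm:upper}. If $\ell^{2-2m}\lesssim\min(R_n,\lambda)$, then $\sup_{f_0\in\BB}\E\|\widehat f-f_0\|_2^2\lesssim R_n$.
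\end{theorem}

When all $\ell_k$ are equal, the minimax rate is therefore $R_n$ if $d\le2m-2$. If $d>2m+1$, no lattice gives this rate, because $\ell^{-2m}\ge n^{-2m/d}\gg R_n$.

\section{Proofs for Section \ref{sec:random}: random designs}\label{sec:proofs}

For a multi-index $\bnu$, write
\[
|\bnu|=\prod_k\nu_k,\qquad a_\bnu=\max(1,\nu_1,\dots,\nu_p).
\]
Let $h(M)=\sum_{1\le k\le M}k^{r-3}$. For $M\ge2$ this is of order $1$, $\log M$ or $M^{r-2}$ according as $r=1$, $r=2$ or $r\ge3$. Substituting \eqref{rate} gives
\begin{equation}\label{balance}
nR_n\asymp\begin{cases}R_n^{-1/(2m)}(\log n)^{q-1},&p<d,\\ h\big(R_n^{-1/(2mr)}\big),&p=d.\end{cases}
\end{equation}
Taking tensor products in \eqref{S} gives $\|\sum_{\bnu\in V}c_\bnu\chi_\bnu\|^2\lesssim\sum|\bnu|^{2m}c_\bnu^2$ for finite sums.

\subsection{Proof of the minimax lower bound: Theorem \ref{thm:lower}}\label{sec:lower}

We choose a finite set $I\subset V$ and orthonormal functions $g_\bnu$, $\bnu\in I$, such that
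\begin{equation}\label{cube}
\max_{\bnu\in I}|\bnu|^{2m}\le R_n^{-1},\qquad \sum_{\bnu\in I}a_\bnu^{-2}\asymp nR_n,\qquad \|\partial_jg_\bnu\|_2\lesssim a_\bnu\quad(0\le j\le p).
\end{equation}
If $p<d$, take $g_\bnu=\psi_\bnu$, and let $I$ consist of the $\bnu$ with $|\bnu|\le X=R_n^{-1/(2m)}$ that equal $1$ outside the coordinates $p+1,\dots,p+q$. Then $a_\bnu=1$, and $\#I\asymp X(\log X)^{q-1}$ by induction on $q$. If $p=d$, take $g_\bnu=\chi_\bnu$, and let $I$ consist of the $\bnu$ with $a_\bnu\le M=R_n^{-1/(2mr)}$ that equal $1$ outside the first $r$ coordinates. Exactly $k^r-(k-1)^r$ of these have $a_\bnu=k$, so $\sum_Ia_\bnu^{-2}\asymp h(M)$. In both cases \eqref{balance} yields \eqref{cube}.

For $\omega\in\{-1,1\}^I$, set $f_\omega=\sum_I\omega_\bnu\tau_\bnu g_\bnu$ with $\tau_\bnu=\varepsilon/(a_\bnu\sqrt n)$. By \eqref{cube}, $S=\sum_I\tau_\bnu^2\asymp\varepsilon^2R_n$ and $\|f_\omega\|^2\lesssim S/R_n\lesssim\varepsilon^2$. Flipping the sign $\omega_\bnu$ changes the law of the data by Kullback--Leibler divergence
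\[
2\tau_\bnu^2\sum_{i,j}\sigma_j^{-2}\,\E[\partial_jg_\bnu(\bt_{ij})]^2\lesssim n\tau_\bnu^2a_\bnu^2=\varepsilon^2.
\]
Fix $\varepsilon$ so small that every $f_\omega$ lies in $\BB$ and, by Pinsker's inequality, each such pair of laws is within total variation distance $1/2$.

Draw $\omega$ uniformly. Given an estimator $\tilde f$, let $\tilde\omega_\bnu$ be the sign of $\int\tilde fg_\bnu$. The total variation bound gives $\P(\tilde\omega_\bnu\ne\omega_\bnu)\ge1/4$, and Bessel's inequality gives
\[
\|\tilde f-f_\omega\|_2^2\ge Z:=\sum_{\bnu\in I}\tau_\bnu^2\,\one\{\tilde\omega_\bnu\ne\omega_\bnu\}.
\]
Since $Z\le S$ and $\E Z\ge S/4$, we have $\P(Z\ge S/8)\ge1/8$. The same bound then holds for some fixed $\omega$. \qed

\subsection{Proof of the minimax upper bound: Theorem \ref{thm:upper}}

\paragraph{Preliminaries.}
We may assume $\lambda\le e^{-2}$. Let $x_{ij}\in\HH$ represent the functional $f\mapsto w_j(\bt_{ij})^{1/2}\partial_jf(\bt_{ij})$, so that $\|x_{ij}\|\lesssim1$. Define
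\[
A_n=\frac1n\sum_{i,j}x_{ij}\otimes x_{ij},\qquad A=\E A_n,\qquad \xi=\frac1n\sum_{i,j}w_j(\bt_{ij})^{1/2}\epsilon_{ij}x_{ij},
\]
and put $Q_n=A_n+\lambda P$ and $Q=A+\lambda P$. The quadratic form of $A$ is
\[
\|f\|_0^2=\langle f,Af\rangle=\sum_{j=0}^p\int(\partial_jf)^2w_j\rho_j\asymp\sum_{j=0}^p\|\partial_jf\|_2^2,
\]
with inner product $\langle\cdot,\cdot\rangle_0$. We use two moment bounds. For $T$-measurable $v\in\HH$ and nonrandom $u\in\HH$,
\begin{equation}\label{moments}
\E[\langle\xi,v\rangle^2\mid T]\lesssim n^{-1}\langle v,A_nv\rangle,\qquad \E\|(A_n-A)u\|^2\lesssim n^{-1}\|u\|_0^2.
\end{equation}
The first is \eqref{noise}. The second holds because $A_nu$ is an average of $n$ independent copies of $\sum_j\langle x_{1j},u\rangle x_{1j}$, whose squared norm is $\lesssim\sum_j\langle x_{1j},u\rangle^2$.

By the assumption on $J$, we have $A+P\succeq2c$ for some $0<c\le1$. Let $\Omega=\{A_n+P\succeq c\}$, which is the sure event if $J(f)=\|f\|^2$. Summing the second bound in \eqref{moments} over an orthonormal basis of $\HH$ gives $\E\|A_n-A\|_{\rm HS}^2\lesssim n^{-1}\operatorname{tr}A\lesssim n^{-1}$. Hence $\P(\Omega^c)\lesssim1/n$. As $\lambda\le1$, we have $Q\succeq c\lambda$, and $Q_n\succeq c\lambda$ on $\Omega$.

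\paragraph{Outline of the proof.}
On $\Omega$ the minimizer \eqref{est} is unique. Its error $e=\widehat f-f_0$ and the population bias $b$ are given by
\begin{equation}\label{normal}
Q_ne=\xi-\lambda Pf_0,\qquad Qb=-\lambda Pf_0.
\end{equation}
Lemma \ref{lem:key} bounds each linear functional of the stochastic error $e-b$. Lemmas \ref{lem:basis} and \ref{lem:sum} add these bounds over a basis of $L_2$, and Lemma \ref{lem:bias} bounds $b$.

\paragraph{Details of the proof.}
The first lemma is the only probabilistic step that remains.

\begin{lemma}\label{lem:key}
If $\lambda\gtrsim1/n$, then $\E[\one_\Omega\langle z,e-b\rangle^2]\lesssim n^{-1}\langle z,Q^{-1}z\rangle$ for every $z\in\HH$.
\end{lemma}

\begin{proof}
Let $v\in\HH$ be $T$-measurable. On $\Omega$, \eqref{normal} gives $\langle e,v\rangle=\langle\xi,Q_n^{-1}v\rangle-\langle Pf_0,\lambda Q_n^{-1}v\rangle$. By \eqref{moments}, $A_n\preceq Q_n$ and $Q_n\succeq c\lambda$,
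\begin{equation}\label{weak}
\E[\langle e,v\rangle^2\mid T]\lesssim n^{-1}\langle v,Q_n^{-1}v\rangle+\|v\|^2\lesssim\|v\|^2\qquad\text{on }\Omega.
\end{equation}
Subtracting the equations \eqref{normal} gives $Q(e-b)=\xi+(A-A_n)e$. Thus, with $u=Q^{-1}z$,
\[
\langle z,e-b\rangle=\langle\xi,u\rangle+\langle e,(A-A_n)u\rangle.
\]
Apply \eqref{weak} with $v=(A-A_n)u$, and then \eqref{moments}. On $\Omega$, both terms have second moment $\lesssim n^{-1}\langle u,Au\rangle\le n^{-1}\langle z,Q^{-1}z\rangle$.
\end{proof}

Next we build a basis that is adapted both to the kernel and to differentiation.

\begin{lemma}\label{lem:basis}
There are $z_\bnu\in\HH$, $\bnu\in V$, such that $\|f\|_2^2=\sum_V\langle z_\bnu,f\rangle^2$ for all $f\in\HH$, and
\[
\langle z_\bnu,Q^{-1}z_\bnu\rangle\lesssim(a_\bnu^2+\lambda|\bnu|^{2m})^{-1}.
\]
\end{lemma}

\begin{proof}
Apply Gram--Schmidt in $L_2[0,1]$ to the interleaved list
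\[
\psi_1,\ \cos\pi t,\ \psi_2,\ \cos2\pi t,\ \psi_3,\ \dots,
\]
skipping dependent terms. This gives an orthonormal basis $\phi_1\equiv1,\phi_2,\dots$ in which $\phi_\nu$ is orthogonal to the first $\nu-1$ terms of the list. So for $\nu\ge2$ it is orthogonal to $\psi_k$ for $k\le\nu/2$ and to $\cos k\pi t$ for $0\le k<\nu/2$. Expanding $g$ in either system gives
\begin{equation}\label{two}
\Big|\int g\phi_\nu\Big|\lesssim\nu^{-m}\|g\|_{\HH_1}\quad(g\in\HH_1),\qquad\Big|\int g\phi_\nu\Big|\lesssim\nu^{-1}\|g'\|_2\quad(g\in C^1,\ \nu\ge2).
\end{equation}
For the second bound we used that the cosine coefficients $g_k$ of $g$ satisfy $\sum_k(\pi kg_k)^2=\|g'\|_2^2$.

Let $z_\bnu\in\HH$ represent $f\mapsto\int f\phi_\bnu$. If $\bnu\notin V$, then $z_\bnu=0$, because each $\psi_\bmu$ with $\bmu\in V$ is constant in some variable $t_k$ with $\nu_k\ge2$. Parseval's identity gives the first claim.

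The norm of a tensor product of functionals is the product of their norms, so \eqref{two} gives $|\langle z_\bnu,f\rangle|\lesssim|\bnu|^{-m}\|f\|$. Also $|\langle z_\bnu,f\rangle|\lesssim a_\bnu^{-1}\|f\|_0$. This is clear if $a_\bnu=1$. Otherwise apply the second bound in \eqref{two} in a variable $t_j$ with $j\le p$ and $\nu_j=a_\bnu$, and Cauchy--Schwarz in the other variables. Hence
\[
(a_\bnu^2+\lambda|\bnu|^{2m})\langle z_\bnu,f\rangle^2\lesssim\|f\|_0^2+\lambda\|f\|^2\lesssim\langle f,Qf\rangle,
\]
and we take $f=Q^{-1}z_\bnu$.
\end{proof}

For $\lambda\gtrsim1/n$, the two lemmas give
\begin{equation}\label{var}
\E[\one_\Omega\|e-b\|_2^2]\lesssim\frac{N(\lambda)}n,\qquad N(\lambda)=\sum_{\bnu\in V}\frac1{a_\bnu^2+\lambda|\bnu|^{2m}}.
\end{equation}
From now on, let $M=\lambda^{-1/(2mr-2)}$.

\begin{lemma}\label{lem:sum}
If $p<d$, then $N(\lambda)\lesssim\lambda^{-1/(2m)}[\log(1/\lambda)]^{q-1}$. If $p=d$, then $N(\lambda)\lesssim h(M)$.
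\end{lemma}

\begin{proof}
Let $p<d$. At most $q$ of the last $d-p$ entries of $\bnu\in V$ differ from $1$. By symmetry it suffices to sum over $\bnu=(\bmu,k)\in\N^{p+q-1}\times\N$, where $a_\bnu=a_\bmu$. Put $\delta=1/\log(1/\lambda)\le1/2$. For every $y>0$,
\[
\sum_{k\ge1}\frac1{1+(k/y)^{2m}}\lesssim\min(y,y^{2m})\le y^{1+\delta}.
\]
Take $y=(a_\bmu^2/\lambda)^{1/(2m)}/|\bmu|$, and use $(1+\delta)/m\le1$ and $a_\bmu\ge(\mu_1\cdots\mu_p)^{1/d}$. With $\zeta$ the Riemann zeta function,
\[
N(\lambda)\lesssim\lambda^{-(1+\delta)/(2m)}\sum_\bmu a_\bmu^{-1}|\bmu|^{-1-\delta}\le\lambda^{-(1+\delta)/(2m)}\zeta(1+1/d)^p\zeta(1+\delta)^{q-1}.
\]
This is the claim, since $\lambda^{-\delta}=\exp(1)$ and $\zeta(1+\delta)\lesssim1/\delta$.

Let $p=d$. By symmetry it suffices to sum over $\bnu=(\bmu,k)$ with $\bmu\in\{1,\dots,k\}^{r-1}$, where $a_\bnu=k$. The terms with $k\le M$ contribute at most $h(M)$. For $k>M$, use $(1+x)^{-1}\le x^{-s}$ with $s=(r-1)/(2mr)\in[0,1/2)$. Since $\sum_\bmu|\bmu|^{-2ms}\lesssim k^{(r-1)/r}=k^{2ms}$, these terms contribute at most
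\[
\sum_{k>M}k^{-2}(\lambda k^{2m-2})^{-s}\sum_\bmu|\bmu|^{-2ms}\lesssim\lambda^{-s}\sum_{k>M}k^{2s-2}\lesssim\lambda^{-s}M^{2s-1}=M^{r-2}\lesssim h(M).\qedhere
\]
\end{proof}

It remains to bound the bias.

\begin{lemma}\label{lem:bias}
We always have $\|b\|_2^2\lesssim\lambda$. In case \textup{(b)} of Theorem \ref{thm:upper}, $\|b\|_2^2\lesssim M^{-2mr}=\lambda^{mr/(mr-1)}$.
\end{lemma}

\begin{proof}
From \eqref{normal} and $Q\succeq c\lambda$ we get $\|b\|\lesssim1$ and $Ab=-\lambda P(f_0+b)$. Hence
\begin{equation}\label{galerkin}
|\langle b,v\rangle_0|\lesssim\lambda\|v\|\qquad(v\in\HH).
\end{equation}
Taking $v=b$ gives $\|b\|_2^2\lesssim\|b\|_0^2\lesssim\lambda$.

In case (b) the functions $w_j\rho_j$ are constant, and $-\chi_\nu''=\kappa_\nu\chi_\nu$ with $\kappa_\nu\asymp(\nu-1)^2$. Integration by parts gives
\[
\langle f,\chi_\bnu\rangle_0=\alpha_\bnu\int f\chi_\bnu\qquad(f\in\HH,\ \bnu\in V),\qquad\text{with }\alpha_\bnu\asymp a_\bnu^2.
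\]
The boundary terms vanish because $\chi_\nu'(0)=\chi_\nu'(1)=0$ for the cosines, and by periodicity for the trigonometric basis. Write $b=\sum_Vb_\bnu\chi_\bnu$ in $L_2$. Bessel's inequality for $\langle\cdot,\cdot\rangle_0$ gives $\sum\alpha_\bnu b_\bnu^2\le\|b\|_0^2\lesssim\lambda$. Therefore
\[
\sum_{a_\bnu>M}b_\bnu^2\lesssim\lambda M^{-2}=M^{-2mr}.
\]
For the remaining sum $B=\sum_{a_\bnu\le M}b_\bnu^2$, take $v=\sum_{a_\bnu\le M}\alpha_\bnu^{-1}b_\bnu\chi_\bnu$ in \eqref{galerkin}. Then $\langle b,v\rangle_0=B$. By \eqref{S}, $|\bnu|\le a_\bnu^r$ and $mr\ge2$, we have $\|v\|^2\lesssim M^{2mr-4}B$. Thus $B\lesssim\lambda^2M^{2mr-4}=M^{-2mr}$.
\end{proof}

We can now conclude. In all cases of Theorem \ref{thm:upper} we have $\lambda\gtrsim1/n$, and Lemma \ref{lem:bias} gives $\|b\|_2^2\lesssim R_n$. Lemma \ref{lem:sum} and \eqref{balance} give $N(\lambda)\lesssim nR_n$. Indeed, $\lambda\asymp R_n$ if $p<d$; $M\asymp R_n^{-1/(2mr)}$ if $p=d$ and $r\ge3$; and $h(M)\lesssim(\log n)^{r-1}$ if $p=d$ and $r\le2$. By \eqref{var},
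\[
\E[\one_\Omega\|\widehat f-f_0\|_2^2]\lesssim R_n,\qquad\text{so}\qquad\P\{\|\widehat f-f_0\|_2^2>DR_n\}\lesssim D^{-1}+n^{-1},
\]
uniformly over $f_0\in\BB$. \qed

\section{Discussion}

Lemma \ref{lem:key} uses nothing about derivatives or ANOVA structure. It applies to ridge regression on any bounded linear observations, and to any loss that is a sum of squared linear functionals. The gain from derivative data enters only through the second inequality in \eqref{two} and the duality step of Lemma \ref{lem:bias}.

We have not treated the separate results of \cite{DC} on estimating derivatives of $f_0$. Two questions about estimating $f_0$ itself also remain. One is the exact rate on lattices too coarse for Theorem \ref{thm:lattice}(ii). The other is whether $R_n$ is attainable for $p=d$ and $r\ge3$ when the design densities are unknown and merely bounded above and below.

\appendix
\section{Proofs of complementary results}

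Write $e=Q_n^{-1}\xi+e_0$, where $e_0=-\lambda Q_n^{-1}Pf_0$. Whenever $Q\preceq CQ_n$ for a constant $C$, the first bound in \eqref{moments}, Lemma \ref{lem:basis} and $Q\succeq c\lambda$ give
\begin{equation}\label{cond}
\E[\|Q_n^{-1}\xi\|_2^2\mid T]\lesssim N(\lambda)/n,\qquad\|e_0\|_2^2\lesssim\langle e_0,Qe_0\rangle\lesssim\lambda.
\end{equation}

\subsection{Regular lattices: Theorem \ref{thm:lattice}}

(i) The functions $g_\bnu$ of Section \ref{sec:lower} are now trigonometric, so $|\partial_jg_\bnu|\lesssim a_\bnu$ pointwise for $0\le j\le p$. That proof therefore applies to any design and gives the bound $R_n$. Next let $\ell=\ell_k$ and $g=\varepsilon\ell^{-m}(1-\cos2\pi\ell t_k)$. For a small fixed $\varepsilon$ we have $\pm g\in\BB$. Both $g$ and its gradient vanish on the lattice, so $g$ and $-g$ produce the same data. The risk is thus at least $\|g\|_2^2\asymp\ell^{-2m}$.

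(ii) Define $A$ using $\rho_j\equiv1$. Put $\|f\|_n^2=\langle f,A_nf\rangle$ and $\eta=\ell^{1-m}$. Let $\theta_k$, $k\in\Z^d$, be the Fourier coefficients of $f\in\HH$, and let $\bar k=\prod_i\max(1,|k_i|)$. Then $\|f\|^2\asymp\sum\bar k^{2m}|\theta_k|^2$.

Call $k$ high if $|k_i|\ge\ell_i/2$ for some $i$, and let $f^\circ$ be the part of $f$ with high frequencies. By discrete orthogonality, $\|f-f^\circ\|_n=\|f-f^\circ\|_0$. In each residue class modulo $(\ell_1,\dots,\ell_d)$, the sum of $\bar k^{2-2m}$ over high $k$ is $\lesssim\eta^2$, since $2m-2>1$. Cauchy--Schwarz within each class gives $\|f^\circ\|_n\lesssim\eta\|f\|$, and clearly $\|f^\circ\|_0\lesssim\eta\|f\|$. Hence
\[
\big|\,\|f\|_n-\|f\|_0\big|\lesssim\eta\|f\|.
\]
Recall that $\eta^2\lesssim\lambda\to0$ and $\|f\|^2\lesssim\|f\|_0^2+J(f)$. It follows that $Q\preceq CQ_n$ for large $n$, and that $|\langle f,(A-A_n)f\rangle|\lesssim\eta\lambda^{-1/2}\langle f,Qf\rangle$. Since $A-A_n$ is self-adjoint and $Q(e_0-b)=(A-A_n)e_0$, \eqref{cond} yields
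\[
\|e_0-b\|_2\lesssim\|Q^{1/2}(e_0-b)\|\lesssim\eta\lambda^{-1/2}\|Q^{1/2}e_0\|\lesssim\eta.
\]
The risk is therefore $\lesssim N(\lambda)/n+\|b\|_2^2+\eta^2\lesssim R_n$, by Lemmas \ref{lem:sum} and \ref{lem:bias}. \qed

\subsection{Counterexamples: Proposition \ref{prop:counter}}

In both parts take $J(f)=\|f\|^2$ and $w_j\equiv1$.

(i) Let $\gamma_\nu=\nu^{-2m}$, and $\psi_\nu=\sqrt2\cos(\pi(\nu-1)^2t)$ for $\nu\ge2$. The kernel has the required derivatives because $m>5/2$. Integration by parts gives $|\int g\psi_\nu|\lesssim\nu^{-2}\|g'\|_2$ for $\nu\ge2$. Using $\psi_\nu$ for $\phi_\nu$ in Lemma \ref{lem:basis}, we may replace $a_\bnu^2$ by $a_\bnu^4$ in \eqref{var}. As $\sum_{\bnu\in\N^3}a_\bnu^{-4}<\infty$, the choice $\lambda=1/n$ gives risk $O(1/n)$.

(ii) Let $\rho_0\equiv1$, and let $\rho_1$ equal $1/2$ on $[0,1/2)$ and $3/2$ on $[1/2,1]$. Write $\lambda_n=n^{-(m-1)/m}$. By \eqref{var} the stochastic error has mean square $O(1/n)$. So \eqref{upper} would imply $\sup_{f_0\in\BB}\|b\|_2^2\lesssim1/n$. Suppose that this holds, and consider
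\[
g=\frac{\sin2\pi t}{\rho_1(t)}=\frac43\sin2\pi t+\frac23|\sin2\pi t|,\qquad F(\lambda)=\min_{v\in\HH}\big\{\|g-v\|_0^2+\lambda\|v\|^2\big\}.
\]
The minimizer $u_\lambda$ satisfies $\langle Qu_\lambda,v\rangle=\langle g,v\rangle_0=\int(g+4\pi^2\sin2\pi t)\,v$ for all $v\in\HH$. Taking $v=b$ gives $\lambda|\langle u_\lambda,f_0\rangle|\lesssim\|b\|_2$ for every $f_0\in\BB$. Hence $\|u_{\lambda_n}\|^2\lesssim1/(n\lambda_n^2)$, and
\[
F(\lambda_k)-F(\lambda_{k+1})\le(\lambda_k-\lambda_{k+1})\|u_{\lambda_{k+1}}\|^2\lesssim k^{-1-1/m}.
\]
Since $g$ is periodic and Lipschitz, $F(0+)=0$. Summing over $k\ge n$ gives $F(\lambda_n)\lesssim n^{-1/m}$. On the other hand, the coefficient of $g$ at $\cos4\pi kt$ is of exact order $k^{-2}$. Therefore
\[
F(\lambda_n)\gtrsim\sum_{k\ge1}k^{-4}\min(k^2,\lambda_nk^{2m})\gtrsim\lambda_n^{1/(2m-2)}=n^{-1/(2m)},
\]
a contradiction. \qed

\subsection{Small tuning parameters in additive models}\label{app:small}

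Let $p=d$, $r=1$ and $m>2$, and let $\HH_1$ be $\WW_2^m[0,1]$ or its periodic version. We show that \eqref{upper} also holds when $\lambda\le1/n$ and $n\lambda^{1/(m-1)}\to\infty$. This includes all $\lambda\le1/n$ with $n\lambda^{5/(2m)}\to\infty$.

Put $\eta=\lambda^{1/(2m-2)}$. For additive $f$ we have $\|f\|_\infty\lesssim\|f\|_0$, and each $\partial_jf$ with $j\ge1$ is a function of one variable. Apply to it the Sobolev inequality
\[
\|g\|_\infty^2\lesssim\eta^{-1}\big(\|g\|_2^2+\eta^{2s}\|g\|_{\WW_2^s}^2\big),\qquad s>1/2,\quad0<\eta\le1,
\]
with $s=m-1$. This gives $\|\partial_jf\|_\infty^2\lesssim\eta^{-1}\langle f,Qf\rangle$ for $0\le j\le d$, so $\|Q^{-1/2}x_{ij}\|^2\lesssim\eta^{-1}$. By independence of the rows,
\[
\E\|Q^{-1/2}(A_n-A)Q^{-1/2}\|_{\rm HS}^2\lesssim(n\eta^2)^{-1}\to0.
\]
Thus $Q\preceq2Q_n$ with probability tending to one. On that event, \eqref{cond} and $N(\lambda)\lesssim1$ bound the conditional risk by a multiple of $1/n$. \qed

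\end{document}
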